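\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diam}{\operatorname{diam}}

\title{Cohesive Convergence of Asynchronous Robots with Exact Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study whether oblivious, disoriented robots with limited visibility can
converge to a point under an asynchronous scheduler without losing
connectivity. Kirkpatrick et al.\ showed that they can if a bound on the
asynchrony is known, and that without a bound no algorithm tolerating
measurement errors exists. They left open the classical case of exact
measurements, in which positions might serve as memory. Our main result
settles this case in their model: no program over the real numbers achieves
convergence and preserves connectivity for swarms of all sizes. This holds
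even under \emph{finitary fairness}, where the asynchrony is bounded but the
bound is unknown. We complement it with an algorithm that, given any upper
bound on the number of robots, preserves all initial visibilities and converges
in polynomially many epochs under every fair scheduler. With the same
information we also solve collision-free near-gathering. Earlier algorithms for
these tasks under limited visibility and unbounded asynchrony needed a compass.
\end{abstract}

\section{Introduction}

In a swarm of oblivious mobile robots, identical \emph{agents}, modelled as
points in the plane, repeatedly look at their surroundings, compute a
destination, and move towards it. They have no persistent memory, no
communication, and no common coordinate system. Their interaction is determined
by a \emph{visibility graph}, which joins robots at distance at most one, and by
an adversarial \emph{scheduler}, which decides when each robot looks and how
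fast it moves. A basic task, going back to Ando et al.~\cite{AOSY99}, is to make
every initially connected swarm converge to a point. The known solutions are
\emph{cohesive}: robots that see each other initially do so forever.

In this paper we ask whether cohesive convergence is possible when the
scheduler is asynchronous. The difficulty is that a robot may carry out a move
long after planning it, when its neighbours are somewhere else. Kirkpatrick,
Kostitsyna, Navarra, Prencipe, and Santoro~\cite{KKNPS} solve the problem when
a robot is activated at most $k$ times during one cycle of another, by scaling
all moves by $1/k$. They also prove that under unbounded asynchrony there is no
solution that tolerates small errors of perception. They describe an
impossibility proof for exact measurements as ``daunting'', because robots
could then store information, including history, in their locations. An exact
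algorithm may indeed react to two arbitrarily close views in unrelated ways.

\emph{What must robots with exact sensors know in order to converge
cohesively?} There are two natural parameters: the asynchrony $k$ and the number
$n$ of robots. We show that a bound on $n$ can replace the bound on $k$, and that
the problem is unsolvable if neither bound is given. It remains unsolvable under
\emph{finitary fairness}, in the sense of Alur and Henzinger~\cite{AH98}, which
promises that some bound $k$ exists without revealing it.

\smallskip\noindent\textbf{Contributions.}
We work in the model of \cite{KKNPS}, with exact measurements and without
multiplicity detection. Our results are as follows.
\begin{enumerate}
\item No algorithm achieves convergence and keeps the visibility graph connected
for all $n$ under all finitary fair schedulers (Theorem~\ref{th:main}).
Algorithms may use exact real arithmetic, analytic functions, unbounded loops,
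and the value of the visibility range.
\item Given $N\ge n$, cohesive convergence is solvable under every fair
scheduler. The diameter falls below $\varepsilon$ within a number of epochs
polynomial in $N$ and $\log(1/\varepsilon)$ (Theorem~\ref{th:conv}).
\item Given $N\ge n$, the robots can also come to rest in an arbitrarily small
disk without ever colliding, from the initial configurations considered by
Pagli, Prencipe, and Viglietta~\cite{PPV15} (Theorem~\ref{th:near}). These authors
conjecture that this task is unsolvable without agreement on an axis. Our result
shows that the conjecture can hold only for swarms of unbounded size.
\end{enumerate}
The impossibility proof never examines what an algorithm might encode. It shows
the algorithm only views that occur in a regular polygon or in a swarm of two
robots, and on these views the algorithm is forced to move. A differentiation
argument shows that such views can steer one robot around another at almost
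constant distance. We produce the required views exactly by means of
\emph{decoys}, which are robots whose pending moves have been aimed in advance.

\smallskip\noindent\textbf{Related work.}
Convergence with limited visibility was solved for semi-synchronous schedulers
in \cite{AOSY99}, for restricted forms of asynchrony by Lin, Morse, and
Anderson~\cite{LMA07} and by Katreniak~\cite{Kat11}, and for every known $k$ in
\cite{KKNPS}. The algorithms of \cite{FPSW05,PPV15} allow unbounded asynchrony,
but use a compass. Flocchini et al.~\cite{FSSW23} separate semi-synchronous from
asynchronous exact robots by a different task, involving two robots.

The closest work is \cite{KKNPS}. From it we take the plan of delaying one robot
while its neighbour is rotated around it, the idea that regular polygons force
motion, and the device of attending only to relatively distant neighbours. The
rotation there relies on measurement errors, which Lemmas~\ref{lm:rotate}
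and~\ref{lm:decoy} make unnecessary. That a robot can cross another's range
without noticing it is pointed out in \cite{PPV15}. Our algorithms also use
three known ideas: moving only at corners, as in Gordon, Wagner, and
Bruckstein~\cite{GWB04}; the convex hull of positions and pending destinations,
as in Cohen and Peleg~\cite{CP05}; and a choice of signs due to
Bang~\cite{Bang51}.

\section{Preliminaries}

\noindent\textbf{General notations}:
We write $|x|$ and $\ip{x}{y}$ for the Euclidean norm and inner product on
$\R^2$, and $O(2)$ for the group of linear isometries. For nonzero $x,y$ we have
\begin{equation}\label{eq:unit}
 \bigl|\,x/|x|-y/|y|\,\bigr|\le 2|x-y|/|x|.
\end{equation}

\noindent\textbf{Convex sets}:
Let $H$ be compact and convex. Its point $z$ of least norm satisfies
$\ip{z}{p}\ge|z|^2$ for all $p\in H$. By Cauchy's formula, the perimeter
$\per H$ is the integral of $\max_{y\in H}\ip{e}{y}$ over all unit vectors $e$.
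Moreover, $2\diam H\le\per H\le\pi\diam H$.

\smallskip\noindent\textbf{Real functions}:
We use two classical theorems. If an open interval is a countable union of sets,
then one of them is dense in some open subinterval (Baire). A monotone real
function on an interval has a finite derivative almost everywhere (Lebesgue).

\section{A Model of Asynchronous Robots}

In this section we recall the model of \cite{KKNPS}, define the classes of
schedulers, and record the only property of programs that we need.

\subsection{Configurations and Executions}

A \emph{configuration} is a finite multiset of points of $\R^2$, one for each
robot. It is \emph{connected} if its visibility graph is. The \emph{view} of a
robot at $x$ is the set
\[
 P=\{y-x: y \text{ is occupied and } 0<|y-x|\le1\}.
\]
Thus coincident robots are perceived as one. An algorithm computes a function
$f$ from views to $\R^2$.

All robots are idle at time $0$. A \emph{cycle} of a robot begins with an
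instantaneous \emph{look}. The scheduler picks a frame $F\in O(2)$ for this
look, and the robot \emph{plans the move} $w=F^{-1}f(FP)$. It then advances
monotonically from $x$ towards its \emph{destination} $x+w$. The scheduler
controls its speed and may pause it. The scheduler may also end the cycle early,
once a fraction $\xi$ of the move has been made. Here $\xi\in(0,1]$ is fixed for
the execution and unknown to the robots. Robots can be seen while moving. Only
finitely many looks occur in bounded time, so after reparametrising time we may
assume that positions are Lipschitz functions.

We write
\[
 M(P)=\{F^{-1}f(FP):F\in O(2)\}
\]
for the set of moves that the scheduler can obtain from the view $P$. Observe
that $M(FP)=F\,M(P)$ for every $F\in O(2)$.

An execution \emph{converges} if the diameter of the configuration tends to $0$.
It is \emph{cohesive} if every edge of the initial visibility graph is present
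at all times.

\subsection{Fairness and Finitary Fairness}

A scheduler is \emph{fair} if every robot completes infinitely many cycles. A
fair execution splits into \emph{epochs}: an epoch ends as soon as every robot
has completed a cycle that began in it. A fair scheduler is \emph{$k$-bounded}
if no robot looks more than $k$ times during one cycle of another. It is
\emph{finitary fair} if it is $k$-bounded for some $k$.

In a \emph{synchronous round}, all robots perform one cycle simultaneously. Any
finite schedule followed by synchronous rounds is finitary fair. Our
impossibility proof uses only schedulers of this form.

\subsection{Algorithms}

An \emph{algorithm} is a deterministic program that halts on every view. It may
use real registers and constants, exact sign tests, unbounded loops, and
built-in operations that are real-analytic on open domains. These include
arithmetic, roots, and the exponential and trigonometric functions.

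\begin{proposition}\label{pr:cont}
For every algorithm, every open interval $I\subseteq(0,1)$ contains an open
interval on which $r\mapsto f(\{(r,0)\})$ is continuous.
\end{proposition}

\begin{proof}
There are countably many finite control paths, so one of them is followed by an
uncountable set $X\subseteq I$ of inputs. We proceed along this path and shrink
$I$, maintaining three properties: $I\cap X$ is uncountable, all inputs in $I$
have followed the path so far, and all registers are analytic in $r$ on $I$.

At an operation, keep the open set of inputs for which the arguments lie in its
domain. At a test, either the tested function vanishes identically and we keep
everything, or it has countably many zeros and we discard them. In each case we
have kept countably many open intervals, and one of them contains uncountably
many points of $X$. It becomes the new $I$. At the end of the path, the output
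is analytic on $I$. \qed
\end{proof}

\section{Impossibility for Swarms of Unknown Size}\label{sec:imp}

We now prove our main result.

\begin{theorem}\label{th:main}
There is no algorithm all of whose finitary fair executions from connected
configurations converge and keep the visibility graph connected. In particular,
cohesive convergence is unsolvable under unbounded asynchrony, even with exact
measurements and a known visibility range.
\end{theorem}

Throughout this section we assume that $f$ is such an algorithm. We first show
that $f$ must move on certain symmetric views. We then show that these views
suffice to steer a robot, and finally that the scheduler can produce them.

\subsection{Forced Moves}

For $m\ge12$ put $\theta_m=2\pi/m$. For $a\in[0.9,1]$, an \emph{$(a,m)$-view} is
a set $\{p,q\}$ with $|p|=|q|=a$ and angle $\pi-\theta_m$ between $p$ and $q$.
This is the view of a vertex of the regular $m$-gon with side $a$, since
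$2a\cos(\pi/m)>1$.

\begin{lemma}\label{lm:forced}
The following statements hold.
\begin{enumerate}
\item[(a)] If $0<|p|\le1$, then $0\notin M(\{p\})$.
\item[(b)] If $\{p,q\}$ is an $(a,m)$-view and $w\in M(\{p,q\})$, then
$\ip{w}{p+q}>0$.
\item[(c)] If moreover $a=1$, then $\ip{w}{p}>0$ and $\ip{w}{q}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise two robots at distance $|p|$ could be kept still forever.

(b) Start from the regular $m$-gon with side $a$. Use synchronous rounds,
complete moves, equal speeds, and frames that are rotated copies of each other.
The robots then form a regular $m$-gon with a fixed centre at all times, possibly
of radius zero. In the first round, use the rotated copies of $w$. If $w=0$, this
round could be repeated forever, so $w\neq0$.

Suppose that $\ip{w}{p+q}\le0$. Since $p+q$ points towards the centre, the first
round strictly increases the radius. The execution converges, so the radius
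later returns to its initial value. End all cycles at the first such moment. A
positive fraction of the current moves has been made, and the configuration is
a rotated copy of the initial one. Repeating this finite schedule forever gives
a synchronous execution, with a fixed $\xi>0$, that does not converge.

(c) Place three robots at $p$, $0$, $q$, and let only the middle one move, by
$w$. Since $|p-q|>1$, connectivity requires $|w-p|\le1$ and $|w-q|\le1$. Hence
both inner products are at least $|w|^2/2>0$. \qed
\end{proof}

For any $(a,m)$-view $\{p,q\}$ and any vector $w$, the triangle inequality for
angles gives
\begin{equation}\label{eq:angle}
 \ip{w}{p}>0 \text{ and } \ip{w}{q}>0
 \quad\Longrightarrow\quad
 \pi/2-\theta_m<\angle(w,p)<\pi/2 .
\end{equation}

\subsection{Steering a Robot Around Its Neighbour}

Imagine a robot at $x$ that sees a motionless robot at the origin and one
further robot, which we may place freely. Fix $m_0\ge12$ and $\delta\in(0,0.1)$.
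A \emph{step} from $x$ is a segment from $x$ to $x+\tau w$, where $0<\tau\le1$
and $w\in M(\{-x,q\})$ for some $(|x|,m)$-view $\{-x,q\}$ with $m\ge m_0$.
A \emph{route} is a finite sequence of consecutive steps that starts at $(1,0)$,
lies in the annulus $1-\delta<|x|\le1$, and has non-increasing polar angle. Its
\emph{turn} is the total decrease of the polar angle.

The lengths of the moves may depend wildly on $a$ and $m$, so an infinite
sequence of steps could have a tiny total turn. The next lemma shows that a
suitable choice avoids this. Its proof makes no regularity assumption on $f$.

\begin{lemma}\label{lm:rotate}
For every $m_0$, $\delta$, and $\Phi>0$, there is a route with turn $\Phi$.
\end{lemma}

\begin{proof}
Routes can be cut short, so suppose for a contradiction that every route has
turn less than $\Phi$. Rotations about the origin map steps to steps. So does
the reflection in the line through the origin and $x$. Consequently, any step
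in the annulus that starts at radius $a$ can be appended, after such an
isometry, to any route that ends at radius $a$. Let $R(a)\le\Phi$ be the
supremum of the turns of the routes ending at radius $a$, if there are any.

\emph{The radius can always be decreased.}
Let $\{p,q\}$ be an $(a,m)$-view with $p=-x$, and let $w\in M(\{p,q\})$. The
reflection that exchanges $p$ and $q$ maps $w$ to some $w'\in M(\{p,q\})$ with
$\ip{w'}{p}=\ip{w}{q}$. By Lemma~\ref{lm:forced}(b), one of $\ip{w}{p}$ and
$\ip{w'}{p}$ is positive, and that move initially decreases the radius. In
particular, $R$ is defined on some interval $(a_1,1)$.

\emph{$R$ is monotone on an interval.}
Let $G_j$ be the set of $a\in(a_1,1)$ from which every radius in $[a-1/j,a)$ can
be reached by one step in the annulus. We have just seen that the sets $G_j$
cover $(a_1,1)$. By Baire's theorem, some $G_j$ is dense in an open interval
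$J\subseteq(a_1,1)$, which we take shorter than $1/j$. Let $a'<a$ be in $J$. One
short step leads from $a$ to a point of $G_j\cap(a',a)$, and a second step leads
to $a'$. Hence $R(a')\ge R(a)$, that is, $R$ is non-increasing on $J$.

\emph{On $J$, all moves are nearly tangential.}
Let $a\in J$ and $m\ge m_0$, and let $p,q,w$ be as above. Suppose that
$\ip{w}{p}\le0$. Since $\ip{p}{p+q}>0$, Lemma~\ref{lm:forced}(b) shows that $w$
is not a multiple of $p$. A short step along $w$ therefore strictly increases
the radius and changes the polar angle. This gives $R(a'')>R(a)$ for some
$a''>a$ in $J$, which is impossible. So $\ip{w}{p}>0$. The same argument applied
to $w'$ gives $\ip{w}{q}>0$.

By \eqref{eq:angle}, the initial ratio of turn to loss of radius along $w$ is
$\tan\angle(w,p)/a\ge\cot\theta_m$. Therefore
\[
 \liminf_{a'\uparrow a}\frac{R(a')-R(a)}{a-a'}\ \ge\ \cot\theta_m .
\]
As $m$ is arbitrarily large, the monotone function $R$ has a finite derivative
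at no point of $J$. This contradicts Lebesgue's theorem. \qed
\end{proof}

\subsection{A Supply of Decoys}

Each step of a route needs a robot that appears at a prescribed point and then
disappears again. These robots run $f$ as well. We keep them all at one point,
next to a single slowly moving neighbour, and we aim each of them by choosing
the moment at which it looks. It is essential that the number $\varepsilon$
below does not depend on the number $K$ of decoys.

\begin{lemma}\label{lm:decoy}
There are $\varepsilon\in(0,0.1)$, points $S$ and $Y$, and a ray $\Gamma$ with
endpoint $Z$, with the following properties.
\begin{enumerate}
\item[(i)] We have $|S-Y|=|Y-Z|=1$. No point of $\Gamma$ is within distance $1$
of $S$, and only $Z$ is within distance $1$ of $Y$.
\item[(ii)] We have $|S|>2$, and $S$ and $Y$ have first coordinate at least $2$.
Both $Y$ and $\Gamma$ are at distance at least $1.3$ from $(0,0)$ and from
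$(1,0)$.
\item[(iii)] Let $c_1,\dots,c_K$ be within distance $\varepsilon$ of $(2,0)$.
Place $K$ robots at $S$, one at $Y$, one at $Z$, and no others within distance
$1$ of $S$ or $Y$. There is a schedule in which the robot at $Y$ performs one
cycle and travels at most $0.1$, each robot at $S$ looks once, and nobody else
moves. The move planned by the $i$-th robot at $S$ passes through $c_i$ and
afterwards through a point of norm greater than $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build the figure and then position it. Let $u,e$ be unit vectors at an
angle of $\pi/6$. Put $Y=S+u$, $Z=Y+e$, and $\Gamma=\{Y+te:t\ge1\}$. Then (i)
holds, and the robot at $Y$ has a $(1,12)$-view. Fix a move $w$ for this view.
Let $r(\tau)$ and $\varphi(\tau)$ be the polar coordinates of $Y+\tau w-S$. By
Lemma~\ref{lm:forced}(c) and \eqref{eq:angle}, for small $\tau\ge0$ the function
$r$ strictly decreases from $1$ and $\varphi$ is strictly monotone.

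By Proposition~\ref{pr:cont}, there is a non-degenerate compact interval $T$ of
such positive $\tau$, all with $\tau|w|\le0.1$, on which
$g(\tau)=f(\{(r(\tau),0)\})$ is continuous. By Lemma~\ref{lm:forced}(a) and
compactness, $|g|\ge\zeta$ on $T$ for some $\zeta>0$. Let $\beta(\tau)$ be a
continuous polar angle of $g(\tau)$.

Suppose that a robot at $S$ looks while its only neighbour is at $Y+\tau w$.
Depending on the frame, it can be made to plan a move of length at least $\zeta$
in either of the directions $\varphi(\tau)\pm\beta(\tau)$. These two continuous
functions have the non-constant sum $2\varphi$. Hence the values of one of them
cover an open arc $\Lambda$ of directions.

Rotate the figure so that $\Lambda$ contains the direction $(0,1)$. Reflect it
in a vertical line, if necessary, so that $u$ has first coordinate $u_1\ge0$.
Then $e_1\ge-1/2$. Finally, translate it so that $S=(2,-\ell)$, where
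$\ell=\min(\zeta/3,\,0.1)$. For $j\in\{1,2\}$ and $t\ge0$ we have
\[
 |(j,0)+u+te|^2\ \ge\ j^2+1+t^2-jt+\sqrt3\,t\ \ge\ 2 .
\]
Since $\sqrt2-\ell>1.3$, property (ii) follows.

At $c=(2,0)$, the direction of $c-S$ lies in $\Lambda$, we have
$2|c-S|<\zeta$, and $|2c-S|>2$. These are open conditions, so they hold for all
$c$ within some distance $\varepsilon\in(0,0.1)$ of $(2,0)$.

Given $c_1,\dots,c_K$, let the robot at $Y$ plan $w$ and advance. For each $i$,
pause it at a value $\tau\in T$ that yields the direction of $c_i-S$, and let
the $i$-th robot at $S$ look with the corresponding frame. These looks take
place in order of increasing $\tau$. The robots that have already looked are
still at $S$, so they do not affect the views of the others. End the cycle of
the moving robot at $\tau=\max T$. The $i$-th planned move contains the segment
from $S$ to $2c_i-S$, whose midpoint is $c_i$. \qed
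\end{proof}

\subsection{Breaking the Swarm}

\begin{proof}[of Theorem~\ref{th:main}]
Take $\varepsilon,S,Y,Z,\Gamma$ from Lemma~\ref{lm:decoy}.

\paragraph{Stage 1: choose the route.}
Fix $m_0\ge12$ with $\theta:=\theta_{m_0}\le\varepsilon/5$. Consider robots $A$
at the origin, $B$ at $(1,0)$, and $A'$ at $(-\cos\theta,\sin\theta)$. Then $A$
has a $(1,m_0)$-view. Fix a move $w_A$ for it. By Lemma~\ref{lm:forced}(c),
$w_A$ is nonzero and its polar angle lies in $(\pi/2-\theta,\pi/2)$.

Choose $0<\delta<\min(\theta,|w_A|^2/2)$. By Lemma~\ref{lm:rotate}, there is a
route $x_0,\dots,x_K$ with turn $\theta$. Let $\{-x_{i-1},q_i\}$ be the view
used in its $i$-th step, and put $c_i=x_{i-1}+q_i$. Every $x_i$ is within
$\delta+\theta\le2\theta$ of $(1,0)$, and $|q_i-x_{i-1}|\le\theta$. Hence
$|c_i-(2,0)|\le5\theta\le\varepsilon$.

\paragraph{Stage 2: build the configuration.}
Besides $A$, $B$, and $A'$, place $K$ decoys at $S$ and one robot at $Y$.
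Consider the curve that follows $\Gamma$ from $Z$ to the circle of radius $10$
about the origin, continues along this circle, and reaches $A'$ horizontally
from the left. Place robots along this curve, starting at $Z$, with gaps of at
most $1$. The resulting configuration is connected.

By (i) and (ii), $A$ sees exactly $B$ and $A'$, and the hypothesis of (iii)
holds. The robots on the curve, including $A'$, are at distance greater than $1$
from every $x_i$. So is every point within $0.1$ of $Y$, and so is every point
of norm greater than $2$.

\paragraph{Stage 3: run the schedule.}
First, $A$ looks, plans $w_A$, and is paused at the origin. Next, the decoys are
aimed at $c_1,\dots,c_K$ as in (iii). Then, for $i=1,\dots,K$:
\begin{enumerate}
\item The $i$-th decoy advances to $c_i$ and is paused.
\item Robot $B$, which is at $x_{i-1}$, looks. All other decoys are at points of
norm greater than $2$, so its view is exactly $\{-x_{i-1},q_i\}$. The scheduler
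chooses the frame and the stopping point that take $B$ to $x_i$.
\item The $i$-th decoy advances to a point of norm greater than $2$, where its
cycle ends.
\end{enumerate}
Finally, $A$ completes its move. The point $x_K$ has polar angle $-\theta$, so
$\ip{x_K}{w_A}<0$, and
\[
 |x_K-w_A|^2\ >\ (1-\delta)^2+|w_A|^2\ >\ 1 .
\]
Now $B$ sees nobody. The schedule consists of finitely many cycles, each making
a positive fraction of its move, so it is valid for some $\xi>0$. Continuing
with synchronous rounds gives a finitary fair execution that loses connectivity,
a contradiction. \qed
\end{proof}

\section{Handling Unbounded Delays in Bounded Swarms}

The number of robots in Section~\ref{sec:imp} depends on the algorithm. We now
show that this is unavoidable. Fix $N\ge2$.

\begin{theorem}\label{th:conv}
There is an algorithm, depending only on $N$, all of whose fair executions from
connected configurations of at most $N$ robots are cohesive and converge to a
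point. For $0<\varepsilon<1$, the diameter is at most $\varepsilon$ after
$O(\xi^{-1}N^5(N+\log(1/\varepsilon)))$ epochs.
\end{theorem}

The next theorem uses the initial condition of \cite{PPV15}. As the robots are
oblivious, we take termination to mean that no robot ever moves again.

\begin{theorem}\label{th:near}
For all $\sigma\in(0,1/2]$ and $\varepsilon>0$ there is an algorithm, depending
only on $N,\sigma,\varepsilon$, with the following property. Suppose that at
most $N$ robots start at distinct points, and that the pairs at distance at most
$1-\sigma$ form a connected graph. Then, in every fair execution, no two robots
collide, only finitely many nonzero moves are planned, and the robots end in a
disk of radius $\varepsilon$.
\end{theorem}

\subsection{Distances as Countdown Clocks}

Both algorithms let a robot move only if it approaches its distant neighbours at
some fixed rate $\gamma$. The length of an edge then counts down while its
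endpoints travel. A pending move can become harmful only after the other
endpoint has travelled far, and by then the edge has shrunk by more than the
move can add. The following lemma makes this precise. It also covers the case
$\kappa=-1$ of two robots that recede from each other.

\begin{lemma}\label{lm:clock}
Let $\kappa\in\{1,-1\}$, $0<\gamma\le1$, $b>0$, and $0<\mu\le\gamma^2b/64$. Let
$d(\cdot)$ be the distance between two robots, and let $L$ be the total length
that they travel during $[s,t]$. Suppose that:
\begin{enumerate}
\item $d\ge b$ on $[s,t]$;
\item each of their moves that is in progress during $[s,t]$ has length at most
$\mu$;
\item each move $w$ that one of them plans during $[s,t)$ satisfies
$\kappa\ip{w}{u}\ge\gamma|w|$, where $u$ is the unit vector towards the other at
the time of the look.
\end{enumerate}
Then $\kappa\,(d(s)-d(t))\ge\gamma L/4-4\mu$. If $s=0$, the term $4\mu$ can be
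omitted.
\end{lemma}

\begin{proof}
Call the motion of one of the robots \emph{fresh} at a given moment if its last
look was at time $s$ or later, and the other robot has travelled at most
$\gamma b/8$ since then. Otherwise call it \emph{stale}.

During fresh motion, the vector between the robots differs from its value at the
look by at most $\gamma b/8+\mu\le\gamma b/4$. By \eqref{eq:unit}, the unit
vector differs by at most $\gamma/2$. The derivative of $d$ is a sum of one term
for each robot. Thus fresh motion decreases $\kappa d$ by at least $\gamma/2$
per unit length, whereas stale motion increases it by at most $1$ per unit
length.

Let $L'$ be the length of all stale motion. At most two relevant moves were
planned before $s$, and none if $s=0$. During the cycle of any other move with a
stale part, the other robot travels more than $\gamma b/8$ within $[s,t]$. The
cycles of one robot are disjoint, so there are at most $8L/(\gamma b)$ such
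moves. Hence $L'\le\gamma L/8+2\mu$, where $2\mu$ can be omitted if $s=0$. We
conclude that
\[
 \kappa\,(d(s)-d(t))\ \ge\ \frac{\gamma}{2}(L-L')-L'
 \ \ge\ \frac{\gamma L}{2}-2L'\ \ge\ \frac{\gamma L}{4}-4\mu ,
\]
again without the last term if $s=0$. \qed
\end{proof}

\subsection{Cohesive Convergence}

Put $\gamma=1/(4N)$ and $\lambda=\gamma^2/128$. A robot with an empty view stays
still; in this case we set $r=0$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Compute $r=\max_{p\in P}|p|$ and $Q=\{p\in P:|p|\ge r/2\}$.
\item Compute the point $z$ of least norm in the convex hull of $Q$.
\item If $|z|\ge\gamma r$, plan the move $\lambda z$. Otherwise stay still.
\end{enumerate}
The rule commutes with scaling, so the robots need not know their range. Moves
have length at most $\lambda r\le\lambda$. Whenever a robot moves,
$\ip{z}{p}\ge|z|^2\ge\gamma|z||p|$ for all $p\in Q$, and $Q$ contains every
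$p\in P$ with $|p|\ge1/2$.

Call an initial edge \emph{long} at time $t$ if its length has been at least
$1/2$ throughout $[0,t]$.

\begin{lemma}\label{lm:cohesive}
Every initial edge has length at most $1$ at all times. Its endpoints travel at
most $2/\gamma$ while it is long. When it is not long, its length is below
$3/4$.
\end{lemma}

\begin{proof}
We use induction over the looks of the two endpoints. Suppose that $d\le1$ at
all their looks before time $t$. Then Lemma~\ref{lm:clock} applies, with
$\kappa=1$, $b=1/2$, and $\mu=\lambda$, to any subinterval of $[0,t]$ on which
$d\ge1/2$.

If the edge is long at $t$, we obtain $1/2\le d(t)\le d(0)-\gamma L/4$. So
$d(t)\le1$ and $L\le2/\gamma$. Otherwise, either $d(t)\le1/2$, or we apply the
lemma from the last time at which $d=1/2$ and obtain
$d(t)\le1/2+4\lambda<3/4$. \qed
\end{proof}

Call a robot \emph{tense} while it is an endpoint of a long edge. A robot that
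is tense at some time was tense at all earlier times. It has $r\ge1/2$, so each
of its nonzero moves takes it at least $\xi\lambda\gamma/2$ far. By
Lemma~\ref{lm:cohesive}, it plans at most $1+4/(\xi\lambda\gamma^2)$ nonzero
moves while tense. Call an epoch \emph{quiet} if no tense robot plans a nonzero
move in it. Then all but $O(N^5/\xi)$ epochs are quiet.

Let $H(t)$ be the convex hull of the positions and the most recent destinations
of all robots. Every new destination is a convex combination of current
positions, so the sets $H(t)$ are nested and decreasing.

\begin{lemma}[Progress]\label{lm:progress}
Suppose that $[T,T']$ consists of two quiet epochs, and let $D=\diam H(T)$.
Then $\per H(T')\le\per H(T)-c\,\xi\min(D,1)/N^5$ for an absolute constant
$c>0$.
\end{lemma}

\begin{proof}
Assume $D>0$. The polygon $H(T)$ has at most $2N$ vertices, so some vertex $v$
has interior angle at most $\pi-\pi/N$. (For a segment, take an endpoint.) Let
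$e$ be the inward unit bisector at $v$, and put $h(y)=\ip{e}{y-v}$. Then
\begin{equation}\label{eq:cone}
 h(y)\ \ge\ \sin\bigl(\pi/(2N)\bigr)\,|y-v|\ \ge\ |y-v|/N
 \qquad\text{for } y\in H(T).
\end{equation}
Suppose that a robot with $r>0$ looks, at time $T$ or later, from a point $x$
with $|x-v|\le r/(8N)$. For $p\in Q$, inequality \eqref{eq:cone} gives
\[
 \ip{e}{p}=h(x+p)-h(x)\ \ge\ |p|/N-2|x-v|\ \ge\ \gamma r .
\]
Hence $\ip{e}{z}\ge\gamma r$, and the robot plans a move $w$ with
\begin{equation}\label{eq:inward}
 \ip{e}{w}\ \ge\ \lambda\gamma r .
\end{equation}

A robot that is tense at some moment of the second epoch is still at a point
from which it planned the zero move in the first epoch, with $r\ge1/2$. By
\eqref{eq:inward}, it is therefore farther than $1/(16N)$ from $v$. Put
$\rho=\min(D,1)/(32N)$. We distinguish two cases.

\emph{Case 1: in the second epoch, some robot looks from a point $x$ with
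$|x-v|\le\rho$ and finds $r<\rho$.}
Let $U$ be the set of robots within $\rho$ of $x$ at this moment. All other
robots are farther than $1$ from $x$. An initial edge leaving $U$ would have
length greater than $3/4$. It would thus be long, and it would have a tense
endpoint within $2\rho\le1/(16N)$ of $v$, which is impossible. So $U$ contains
all robots. Their most recent moves were planned at time $T$ or later, and have
length at most $\lambda D$. Therefore $\diam H(T')\le2\rho+2\lambda D\le D/2$,
and the perimeter has dropped by at least $(2-\pi/2)D$.

\emph{Case 2: there is no such look.}
Put $h_0=\rho/(8N^2)$ and $h_1=\xi\lambda\gamma\rho$, so that
$h_1\le(1-\lambda)h_0$. Consider a look from a point $x$ in the second epoch.
If $h(x)\le h_0$, then $|x-v|\le\rho/(8N)$ by \eqref{eq:cone}. So $r\ge\rho$ and
\eqref{eq:inward} applies: $h$ increases along the move, by at least $h_1$
before the cycle ends. If $h(x)>h_0$, then $h\ge(1-\lambda)h_0\ge h_1$ along the
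whole planned move, because $x+z\in H(T)$.

Thus, from the end of its first complete cycle in the second epoch until $T'$,
each robot has position and destination in $\{h\ge h_1\}$. So $h\ge h_1$ on
$H(T')$.

Let $e'$ be a unit vector with $|e'-e|\le1/(2N)$. By \eqref{eq:cone},
$\ip{e'}{y-v}\ge h(y)/2$ on $H(T)$. The minimum of $\ip{e'}{y-v}$ is therefore
$0$ on $H(T)$ and at least $h_1/2$ on $H(T')$. These vectors $e'$ form an arc of
length at least $1/N$. By Cauchy's formula, the perimeter has dropped by at
least $h_1/(2N)=\Omega(\xi\min(D,1)/N^5)$. \qed
\end{proof}

Initially the perimeter is at most $\pi N$. Since $D\ge\per H(T)/\pi$,
Lemma~\ref{lm:progress} shows that it falls to $1$ within $O(N^6/\xi)$ quiet
pairs of epochs. It then falls to $\varepsilon$ within a further
$O(N^5\log(1/\varepsilon)/\xi+1)$ such pairs. Only $O(N^5/\xi)$ pairs are not
quiet, and the nested compact sets $H(t)$ shrink to a point. Together with
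Lemma~\ref{lm:cohesive}, this proves Theorem~\ref{th:conv}.

\subsection{Near-Gathering Without Collisions}

We now use both signs in Lemma~\ref{lm:clock}. Redefine the parameters as
\[
 b=\frac{\min(\sigma,\varepsilon)}{8},\qquad \gamma=\frac1{N^2},\qquad
 \eta=\frac{\gamma b}{4N},\qquad \lambda=\frac{\gamma^2}{128}.
\]
A robot with view $P$ stays still unless both of the following hold.
\begin{description}
\item[(C1)] Some $p\in P$ satisfies $2b\le|p|\le1-\sigma/2$.
\item[(C2)] There is a unit vector $e$ such that $\ip{e}{p}\ge\gamma|p|$ for all
$p\in P$ with $|p|\ge b$, and $\ip{e}{p}\le-\gamma|p|$ for all $p\in P$ with
$|p|\le\eta$.
\end{description}
If they hold, it plans a move of length $\lambda\min(\eta,\min_{p\in P}|p|)$ in
the direction $e$. To test (C2), take the vectors $p/|p|$ for $|p|\ge b$ and
$-p/|p|$ for $|p|\le\eta$, and compute the point $z$ of least norm in their
convex hull. Then (C2) holds exactly when $|z|\ge\gamma$, and $e=z/|z|$ is a
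witness.

\begin{proof}[of Theorem~\ref{th:near}]
We may assume that there are at least two robots. Let $d(\cdot)$ be the distance
between two of them. All moves have length at most $\mu=\lambda\eta$, and
$4\mu<b$.

\paragraph{Visibility is preserved.}
If $d(s)\le1-\sigma/2$, then
\begin{equation}\label{eq:upper}
 d(t)\ \le\ \max(d(s),b)+4\mu\ <\ 1 \qquad\text{for all } t\ge s .
\end{equation}
Indeed, by induction the two robots see each other at all their looks in
$[s,t)$. If $d(t)>b$, apply Lemma~\ref{lm:clock} with $\kappa=1$ to the longest
subinterval of $[s,t]$ that ends at $t$ and on which $d\ge b$.

\paragraph{There are no collisions.}
Let $a(t)=\max_{s\le t}\min(d(s),\eta)$. We claim that $d(t)>a(t)/2$ at all
times. Otherwise, let $t$ be the first time of equality, put $a=a(t)$, and let
$s<t$ be the last time with $d(s)=a$. On $[s,t]$ we have
$a/2\le d\le a\le\eta$. Every move planned by the two robots so far has length
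at most $\lambda a=\gamma^2(a/2)/64$. Lemma~\ref{lm:clock}, with $\kappa=-1$ and
lower bound $a/2$, gives $d(t)\ge a-4\lambda a>a/2$, a contradiction.

Hence $d>\min(d(0),\eta)/2$ forever. In particular, the distance travelled in a
nonzero move has a positive lower bound throughout the execution.

\paragraph{There are finitely many moves.}
Consider the looks of one robot at which a fixed second robot witnesses (C1).
Let $s$ be the first of them and $t$ any later one. Since $d(t)\ge2b$,
inequality \eqref{eq:upper} shows that $b<d<1$ on $[s,t]$. By
Lemma~\ref{lm:clock}, the two robots travel at most $4/\gamma$ during $[s,t]$.
So only finitely many of these looks lead to nonzero moves. Every nonzero move
has a witness for (C1), and therefore the swarm comes to rest.

\paragraph{The final configuration is small.}
Choose a unit vector along the line through each pair of robots, and call these
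vectors $u_1,\dots,u_m$, where $m\le N^2$. Following Bang~\cite{Bang51}, orient
them so that $g=\sum_i u_i$ has maximal norm. From $|g-2u_i|\le|g|$ we get
$\ip{g}{u_i}\ge1$. Since $|g|\le m$, the vector $e=g/|g|$ satisfies
\begin{equation}\label{eq:bang}
 |\ip{e}{y-x}|\ \ge\ \gamma\,|y-x| \qquad\text{for all robots } x,y .
\end{equation}
Let $v$ be the lowest robot in the direction $e$. Let $U$ be its component in
the graph of pairs at distance at most $\eta$, and let $x$ be the highest robot
of $U$. Then $|x-v|\le N\eta$, and every other robot within $\eta$ of $x$ is
lower than $x$. Every robot $y$ with $|y-x|\ge b$ is higher than $x$, because
\[
 \ip{e}{y-x}=\ip{e}{y-v}-\ip{e}{x-v}\ \ge\ \gamma(b-N\eta)-N\eta\ >\ 0 .
\]
By \eqref{eq:bang}, condition (C2) holds for $x$. Since $x$ keeps looking and
never moves, (C1) fails for it.

By \eqref{eq:upper}, the pairs at distance at most $1-\sigma+b$ form a connected
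graph. If some robot were at distance at least $2b$ from $x$, an edge of this
graph would leave the open disk of radius $2b$ about $x$. Its outer endpoint
would be within $1-\sigma+3b\le1-\sigma/2$ of $x$, and would witness (C1). So
all robots lie within $2b\le\varepsilon$ of $x$. \qed
\end{proof}

\smallskip\noindent\emph{Future work.}
Theorem~\ref{th:main} does not exclude an algorithm that lets the swarm split
and later reunites it. Its proof uses coincident robots, frames that change
between looks, and moves that end early. All three belong to the model of
\cite{KKNPS}, but we do not know which of them are needed. Nor do we know
whether the theorem extends to arbitrary functions $f$, for which
Proposition~\ref{pr:cont} may fail. Finally, the edge that we break starts with
length exactly one. Is convergence possible for swarms of unknown size when the
initial configuration is connected with a positive margin? The conjecture of
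\cite{PPV15} for such swarms also remains open.

\end{document}
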